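\documentclass[11pt]{article}
\usepackage{amsmath,amscd,amsfonts,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\newcommand{\Cin}{C^{\mathrm{in}}}
\newcommand{\Cout}{C^{\mathrm{out}}}
\newcommand{\shk}[2]{\langle #1,#2\rangle_{\mathrm{Shk}}}
\newcommand{\muk}[2]{\langle #1,#2\rangle_{M}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{The Mukai pairing and the Yoneda lemma.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hochschild homology of a smooth proper scheme in characteristic $0$
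carries C\u{a}ld\u{a}raru's Mukai pairing and Shklyarov's pairing.
Ramadoss proved that they agree up to an explicit involution. We give a
short proof of his theorem. Once coefficients are allowed in one variable,
the Yoneda lemma forces the two sides to be proportional, and the constant
is found by evaluating on the class of a point. Neither the Todd class nor
the Riemann--Roch theorem is used.
\end{abstract}

\section*{Introduction.}

Throughout, $X$ is a smooth proper scheme over a field $k$ of
characteristic $0$, and functors on sheaves are derived. We write
$\Delta:X\to X\times X$ for the diagonal, $\pi_1,\pi_2$ for the projections
of $X\times X$, and $\OO_\Delta=\Delta_*\OO_X$. The Hochschild homology
$\HH_\bullet(X)=H^{-\bullet}(X,\Delta^*\OO_\Delta)$ has two further
descriptions, and each comes with a pairing.

\medskip
$\bullet$ By Keller \cite{K2}, it is the Hochschild homology of the
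DG-category $\perf(X)$. The K\"unneth map, followed by the map induced by
the functor $F\boxtimes G\mapsto\RG(X,F\otimes G)$, gives Shklyarov's
pairing \cite{S2}
$$\shk{\ }{\ }:\HH_\bullet(X)\otimes\HH_\bullet(X)\to
\HH_\bullet(\perf(k))=k .$$

$\bullet$ If $\Delta_!$ is the left adjoint of $\Delta^*$, it is
$\Hom^{-\bullet}(\Delta_!\OO_X,\OO_\Delta)$. Put $S=\omega_X[\dim X]$.
Tensoring with $\pi_2^*S$ turns a class $v$ into a morphism
$D(v):\OO_\Delta\to\Delta_*S$. C\u{a}ld\u{a}raru's Mukai pairing \cite{C1}
is
$$\muk{v}{w}=\tr(D(v)\circ w),$$
where $\tr$ is the Serre trace of $X\times X$.

\subsection*{Comparing the two pairings.}

Let $\vee$ be the involution of $\HH_\bullet(X)$ that the
Hochschild--Kostant--Rosenberg (HKR) isomorphism carries to multiplication
by $(-1)^p$ on $H^q(X,\Omega_X^p)$. We prove the main theorem of Ramadoss's
paper \cite{R2}.

\begin{thm}
For all $a,b\in\HH_\bullet(X)$,
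$$\muk{b^\vee}{a}=\shk{a}{b} .$$
\end{thm}

\subsection*{Earlier proofs and the present one.}

The proof in \cite{R2} rests on the formula for the Mukai pairing in terms
of the Todd class \cite{Ma,R1}. It also uses Riemann--Roch for projections
and Shklyarov's description of integral transforms as convolutions.
Categorical comparisons came later. Polishchuk \cite[Section 2]{Po}
identifies the pairings by following units and counits of adjoint kernels
through duality. The functoriality he uses is matched with the one on
Hochschild chains in \cite[Appendix]{PV}. Petit \cite{Pe} compares several
related pairings for DG-algebras. Minamoto \cite{Mi} proves the equality for
every smooth proper DG-algebra, by means of a third pairing and a calculus
of canonical isomorphisms between duals of bimodules.

For a scheme, these dualities need not be matched with one another. We write
$$\shk{a}{b}=\lambda(\theta(b^\vee)\circ a),$$
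where $\lambda$ is a linear functional and $\theta$ is defined on
$\Hom^\bullet(\Delta_!\OO_X,\Phi)$ naturally in the kernel $\Phi$. By the
Yoneda lemma, $\theta$ is $D$ composed with an endomorphism of $\OO_\Delta$.
If $X$ is geometrically connected, this endomorphism is a scalar, and
$\lambda$ and $\tr$ are functionals on the same line. Thus only one number
has to be computed.

The ingredients of $\theta$ are known. Corepresentability of Hochschild
homology appears in \cite{C1,S1}, and the passage from all operators to
finite rank operators in Section 1.3 is a chain level form of the adjunction
unit used in \cite{Po,PV,Mi}. The contribution of this note is the rigidity
argument. It uses $\End(\OO_\Delta)=k$ and a point of $X$, so it does not
reprove Minamoto's noncommutative statement.

\subsection*{Conventions.}

Both pairings and $\vee$ commute with extension of $k$, and different
connected components of $X$ are orthogonal for both pairings. We therefore
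assume that $k$ is algebraically closed and that $X$ is connected and
nonempty.

$\Hom^\bullet$ denotes graded morphisms in a derived category, and $\Hom$
those of degree $0$. Koszul signs are understood. The composite $g\circ w$
of graded morphisms is the image of $w\otimes g$ under the chain map
$$\mathrm{RHom}(P,Q)\otimes\mathrm{RHom}(Q,R)\to\mathrm{RHom}(P,R),$$
and we use the same rule and notation for the action of $g$ on a homology
class $w$. This is the convention implicit in \cite{R1,R2}: in
\cite[Proposition 2]{R1}, the morphism attached to a class $\alpha$ takes
$\beta$ to $\beta\wedge\alpha$. Using $g\otimes w$ instead changes the sign
of the Mukai pairing on odd classes, and puts a factor $(-1)^{|a||b|}$ into
Theorem 1.

\subsection*{Layout of this note.}

Sections 1.1 and 1.2 set up the standard dictionary between kernels and
bimodules. Section 1.3 constructs $\theta$ and $\lambda$. Section 2.1
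recalls the properties of the Serre trace that we need, and Section 2.2
proves Theorem 1.

\section{Shklyarov's pairing.}

\subsection{Recollections on generators.}

Since $X$ and $X\times X$ are regular and separated, we may represent
perfect complexes by bounded complexes of vector bundles. To make all
actions strict, let $\RR$ be the Thom--Sullivan version of the \v{C}ech
resolution of $\OO_X$ for a finite affine cover \cite{N}. It is a sheaf of
graded commutative DG $\OO_X$-algebras. For $U=X$ or $U$ affine open, we
compute $\RG(U,-)$ as $\Gamma(U,\RR\otimes-)$. On $U\times U$ we use
$\RR\boxtimes\RR$.

Let $F$ be a finite locally free resolution of the structure sheaf of a
closed point. Choose a generator $E$ of $\perf(X)$
\cite[Theorem 3.1.1]{BV}, and enlarge it so that $\OO_X$ and $F$ are direct
summands. Put $A_U=\RG(U,\mathcal{E}nd\,E)$ and $A=A_X$. The total
cohomology of $A$ is finite dimensional. Replacing $E$ by the generator
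$E^\vee$ replaces $A$ by $A^{\op}$. We write $C(A,M)$ for the Hochschild
chain complex of a bimodule $M$, with homology $\HH_\bullet(A,M)$, and
$C(A)=C(A,A)$. We use the following facts.

\medskip
{\it Fact 1} (\cite[Lemma 3.4.1]{BV}, \cite{K1}). The object
$E^\vee\boxtimes E$ generates $D^b(X\times X)$ under shifts, cones and
summands. The DG-functor
$$\Phi\mapsto\widehat\Phi=\RG(X\times X,(E\boxtimes E^\vee)\otimes\Phi)$$
induces an equivalence from $D^b(X\times X)$ to the derived category of
perfect $A$-bimodules. Here $A$ acts on the left through $E$ and on the
right through $E^\vee$. The equivalence takes $\OO_\Delta$ to $A$, and
$E^\vee\boxtimes E$ to the free bimodule $A\otimes A$.

\medskip
{\it Fact 2} (\cite{K2}). For affine $U$, the summand $\OO_X$ of $E$ gives
a non-unital inclusion $\OO(U)\to A_U$, and $C(\OO(U))\to C(A_U)$ is a
quasi-isomorphism by Morita invariance. The sheafification of
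$U\mapsto C(\OO(U))$ represents $\Delta^*\OO_\Delta$. Restricting chains to
open sets therefore gives a map $\HH_\bullet(A)\to\HH_\bullet(X)$, which is
Keller's isomorphism. As in \cite{R2}, we call its inverse $i$, and we write
$j:\HH_\bullet(X)\to\HH_\bullet(A^{\op})$ for the isomorphism obtained in
the same way from $E^\vee$.

\medskip
{\it Fact 3} (\cite{S2}). On the object $E\boxtimes E^\vee$, the functor
defining Shklyarov's pairing is the homomorphism
$$\mu:A\otimes A^{\op}\to\End_k(A),\qquad \mu(a\otimes b)(y)=ayb .$$
Hence, with $\mathrm{sh}$ denoting the K\"unneth (shuffle) map,
$$\shk{a}{b}=\int\mu_*\,\mathrm{sh}(i(a)\otimes j(b)).$$
Here $\int:\HH_\bullet(\End_k(A))\to\HH_\bullet(\perf(k))=k$ is the Morita
isomorphism. It takes the projector onto a direct summand of the complex
$A$ to the Euler characteristic of that summand.

\subsection{Kernels and bimodules.}

Put $T\Phi=\pi_2^*S\otimes\Phi$. Give $A^*=\Hom_k(A,k)$ the bimodule
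structure $(b\xi a)(y)=\xi(ayb)$. An $A$-bimodule $M$ is also an
$A^{\op}$-bimodule, with the sides exchanged, and reversal of chains is an
isomorphism $\rho:C(A,M)\to C(A^{\op},M)$,
$$\rho(m[a_1|\cdots|a_p])=(-1)^{p(p+1)/2}\,m[a_p|\cdots|a_1].$$
The next proposition is standard, and we include its proof for completeness.

\begin{prop}
{\rm (a)} There is a natural isomorphism
$\HH_\bullet(A,\widehat\Phi)\simeq H^{-\bullet}(X,\Delta^*\Phi)$, which is
$i^{-1}$ for $\Phi=\OO_\Delta$.

{\rm (b)} There is a natural isomorphism
$\widehat\Phi\Lo_AA^*\simeq\widehat{T\Phi}$.

{\rm (c)} $j(b)=\rho(i(b^\vee))$ for all $b\in\HH_\bullet(X)$.

\noindent
In {\rm (a)} and {\rm (b)}, naturality holds for morphisms of every degree.
\end{prop}

\begin{proof}
The maps below are natural transformations of DG-functors of $\Phi$. This
gives the last assertion. By Fact 1, such a map is a quasi-isomorphism for
all $\Phi$ once it is one for $E^\vee\boxtimes E$.

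(a) Define $\tau:C(A,\widehat\Phi)\to\RG(X,\Delta^*\Phi)$ on chains of
length $0$ by restricting to the diagonal and applying the supertrace
$E\otimes E^\vee\to\OO_X$. Let $\tau$ vanish on longer chains. It is a chain
map because the supertrace kills commutators. For $\Phi=E^\vee\boxtimes E$
it is the usual quasi-isomorphism $C(A,A\otimes A)\to A$,
$f\otimes g\mapsto gf$.

Now let $\Phi$ be a resolution of $\OO_\Delta$. The zigzag
$$C(A)\longleftarrow C(A,\widehat\Phi)\xrightarrow{\ \tau\ }
\RG(X,\Delta^*\Phi)$$
is compatible with restriction to affine open sets $U$. On the summand
$\OO_X$ of $E$ it becomes
$$C(\OO(U))\longleftarrow C(\OO(U),\Phi(U\times U))\longrightarrow
\Gamma(U,\Delta^*\Phi).$$
This is the balancing of Tor by which the Hochschild complex represents
$\Delta^*\OO_\Delta$. Hence $\tau$ induces the map of Fact 2.

(b) Let $W=\RG(X,S\otimes\mathcal{E}nd\,E)$, and let $t:\RG(X,S)\to k$ be a
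chain map representing the Serre trace. By Serre duality,
$f\mapsto(y\mapsto t(\str(fy)))$ is a quasi-isomorphism of bimodules
$W\to A^*$. Letting $W$ act on $\pi_2^*E^\vee$ gives a map
$\widehat\Phi\Lo_AW\to\widehat{T\Phi}$. For $\Phi=E^\vee\boxtimes E$ this is
the identity of $A\otimes W$.

(c) Reversal commutes with restriction to open sets and with the inclusions
$\OO(U)\to A_U$. By Fact 2, $j^{-1}\rho\, i$ is therefore induced by
reversal on the complexes $C(\OO(U))$. The HKR map
$r_0[r_1|\cdots|r_p]\mapsto\frac1{p!}r_0\,dr_1\wedge\cdots\wedge dr_p$
turns reversal into multiplication by
$(-1)^{p(p+1)/2}(-1)^{p(p-1)/2}=(-1)^p$.
\end{proof}

\subsection{Putting coefficients in one variable.}

\begin{prop}
For $A$-bimodules $M$ there are maps
$$\theta_M:\HH_\bullet(A,M)\to\Hom^{-\bullet}(A,M\Lo_AA^*),$$
natural for morphisms of every degree in the derived category of bimodules,
and there is a linear functional $\lambda$ on $\HH_0(A,A\Lo_AA^*)$, such
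that
$$\int\mu_*\,\mathrm{sh}(a\otimes\rho(v))=\lambda(\theta_A(v)\circ a)$$
whenever $a,v\in\HH_\bullet(A)$ have opposite degrees.
\end{prop}

\begin{proof}
The formula for $\mu$ still makes sense with $M$ in the second slot.
Consider the chain maps
\begin{equation}\label{zig}
A\otimes M\xrightarrow{\ \mu\ }\Hom_k(A,M)\xleftarrow{\ \nu\ }M\otimes A^*,
\end{equation}
$$\mu(a\otimes m)(y)=aym,\qquad \nu(m\otimes\xi)(y)=m\,\xi(y).$$
Since $H^\bullet(A)$ is finite dimensional, $\nu$ is a quasi-isomorphism.
Each of the three complexes has two commuting $A$-bimodule structures, and
$\mu$ and $\nu$ respect both. The table shows the result of acting by $c$ on
the left and $c'$ on the right.
$$\begin{array}{c|ccc}
 & a\otimes m & f & m\otimes\xi\\ \hline
\text{outer} & cac'\otimes m & y\mapsto c\,f(c'y) & cm\otimes\xi c'\\
\text{inner} & a\otimes cmc' & y\mapsto f(yc)\,c' & mc'\otimes c\,\xi
\end{array}$$
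Write $\Cout$ and $\Cin$ for the corresponding Hochschild complexes. Then
$\Cin(M\otimes A^*)$ is the bar complex computing $M\Lo_AA^*$. Applying
$\Cin$ to \eqref{zig} and inverting $\nu$ thus gives a morphism
$$\Theta_M:A\otimes C(A,M)\to M\Lo_AA^*$$
in the derived category of (outer) bimodules. Define
$\theta_M(v)=\Theta_M(-\otimes v)$. This is natural, because \eqref{zig}
consists of natural transformations between DG-functors of $M$ that preserve
quasi-isomorphisms.

Now take $M=A$. Then $\nu$ is the inclusion of the ideal of finite rank
operators in $B=\End_k(A)$. We have a commutative diagram
$$\begin{CD}
C(A)\otimes C(A) @>{\mu}>> \Cout\Cin(B) @<{\nu}<< \Cout\Cin(A\otimes A^*)\\
@. @VV{\sigma}V @VV{\sigma}V\\
{} @. C(B) @<{\nu}<< C(B,A\otimes A^*)
\end{CD}$$
in which, for $N=B$ or $A\otimes A^*$, the map $\sigma$ is the composite
$$\Cout\Cin(N)\xrightarrow{\rho}C(A,C(A^{\op},N))
\xrightarrow{\mathrm{sh}}C(A\otimes A^{\op},N)\xrightarrow{\mu_*}C(B,N).$$
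On homology, the top row takes $a\otimes v$ to $\theta_A(v)\circ a$, while
$\sigma\mu$ takes it to $\mu_*\,\mathrm{sh}(a\otimes\rho(v))$.

Let $\str:C(B,A\otimes A^*)\to k$ be the supertrace on chains of length $0$,
and zero on longer chains. This is a chain map. We have
$\int=\str\circ\nu^{-1}$ on $\HH_\bullet(B)\simeq k$, since both sides take
the value $1$ on a projector onto the summand $k\cdot1$ of the complex $A$.
So $\lambda=\str\circ\sigma$ has the required property.
\end{proof}

\section{The Mukai pairing.}

\subsection{Recollections on Serre duality.}

The following is taken from \cite[Sections 2 and 3]{C1}; see also
\cite[Proposition 1]{R1}. Let $t:H^0(X,S)\to k$ be the Serre trace. The
Serre functor of $X\times X$ is tensor product with
$S_{X\times X}=\pi_1^*S\otimes\pi_2^*S$, and the trace on
$H^0(S_{X\times X})$ is $t\otimes t$. For morphisms $f:P\to Q$ and
$g:Q\to S_{X\times X}\otimes P$ of degree $0$, the pairing $\tr(g\circ f)$
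is perfect, and
\begin{equation}\label{cyc}
\tr(g\circ f)=\tr((S_{X\times X}\otimes f)\circ g).
\end{equation}

The object $L=\Delta_!\OO_X$ is defined by
$S_{X\times X}\otimes L=\Delta_*S$. Cancelling $\pi_1^*S$ gives
$TL=\OO_\Delta$. Also $T\OO_\Delta=\Delta_*S$, and with these
identifications $D(v)=Tv$. The adjunction
$\Hom(L,\Phi)\simeq H^0(X,\Delta^*\Phi)$, written $w\mapsto\bar w$, is by
construction Serre dual to the adjunction
$\Hom(\Phi,\Delta_*S)\simeq\Hom(\Delta^*\Phi,S)$, written $g\mapsto\bar g$.
That is,
\begin{equation}\label{adj}
\tr(g\circ w)=t(\bar g\circ\bar w).
\end{equation}

\subsection{Proof of Theorem 1.}

\begin{proof}
{\it Step 1: The two sides are proportional.}
Proposition 1(a) identifies $\HH_\bullet(A,\widehat\Phi)$ with
$\Hom^{-\bullet}(L,\Phi)$, naturally in $\Phi$. By Fact 1 and
Proposition 1(b), we may then regard $\theta$ as a natural transformation
$$\theta_\Phi:\Hom^\bullet(L,\Phi)\to\Hom^\bullet(\OO_\Delta,T\Phi),$$
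and $\lambda$ as a functional on $\Hom(L,\Delta_*S)$. Both pairings vanish
unless the degrees of $a$ and $b$ are opposite. When they are, Fact 3,
Proposition 1(c) and Proposition 2 give
$$\shk{a}{b}=\lambda(\theta_{\OO_\Delta}(b^\vee)\circ a).$$

For $v\in\Hom^\bullet(L,\OO_\Delta)$, naturality gives
$$\theta_{\OO_\Delta}(v)=\theta_{\OO_\Delta}(v\circ\id_L)
=Tv\circ\theta_L(\id_L).$$
But $\theta_L(\id_L)$ lies in
$\Hom(\OO_\Delta,\OO_\Delta)=H^0(X,\OO_X)=k$. So $\theta_{\OO_\Delta}$ is a
scalar multiple of $D$. Next, $\Hom(L,\Delta_*S)$ is Serre dual to
$\Hom(L,L)=k$, so $\lambda$ is a scalar multiple of $\tr$. Hence there is a
single constant $c\in k$ such that
\begin{equation}\label{prop}
\shk{a}{b}=c\,\muk{b^\vee}{a}\qquad\text{for all }a,b\in\HH_\bullet(X).
\end{equation}

To find $c$ we use two classes. Let $\epsilon:L\to\OO_{X\times X}$ and
$u:L\to F^\vee\boxtimes F$ be given by $\bar\epsilon=1$ and $\bar u=\id_F$.
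Let $r:\OO_{X\times X}\to\OO_\Delta$ be restriction, and let
$e:F^\vee\boxtimes F\to\OO_\Delta$ be adjoint to the evaluation
$F^\vee\otimes F\to\OO_X$. Our classes are the unit $1=r\circ\epsilon$,
which is fixed by $\vee$, and the class of a point $z=e\circ u$. It suffices
to show that $\shk{z}{1}=1=\muk{1}{z}$.

\medskip
{\it Step 2: $\shk{z}{1}=1$.}
Let $p_F,p_\OO\in A$ be the projectors of $E$ onto $F$ and $\OO_X$. Write
$p_F=\iota q$, where $\iota:F\to E$ is the inclusion and $q:E\to F$ the
projection. Then $\iota\otimes q$ is a cycle of length $0$ in
$C(A,\widehat{F^\vee\boxtimes F})$. The map $\tau$ sends it to
$q\iota=\id_F=\bar u$, and $\widehat e$ sends it to $\iota q$. Thus
$i(z)=p_F$ by Proposition 1(a). Also $j(1)=p_\OO$ by Fact 2. Finally,
$\mu(p_F\otimes p_\OO)$ projects $A$ onto $p_FAp_\OO=\RG(X,F)\simeq k$. The
claim follows from Fact 3.

\medskip
{\it Step 3: $\muk{1}{z}=1$.}
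Put $\eta=T\epsilon:\OO_\Delta\to\OO_X\boxtimes S$. For every $g$ in
$H^0(X,S)=\Hom(\OO_{X\times X},\Delta_*S)$, equations \eqref{cyc} and
\eqref{adj} give
\begin{equation}\label{gys}
(t\otimes t)\big((\pi_1^*S\otimes\eta)\circ g\big)
=\tr(g\circ\epsilon)=t(g).
\end{equation}
The graded spaces $\Hom^\bullet(\OO_X,F)$ and $\Hom^\bullet(F,S)$ are Serre
dual lines in degree $0$. Choose generators $s$ and $\varphi$ with
$t(\varphi s)=1$. By the K\"unneth formula,
$$\eta\circ e=\gamma\cdot(s^\vee\boxtimes\varphi):
F^\vee\boxtimes F\to\OO_X\boxtimes S$$
for some $\gamma\in k$. Tensor this equation with $\pi_1^*S$ and apply it to
the section $\varphi\boxtimes s$ of $(S\otimes F^\vee)\boxtimes F$. The
result is
$$(\pi_1^*S\otimes\eta)\circ(\varphi s)
=\gamma\cdot(\varphi s\boxtimes\varphi s).$$
Applying $t\otimes t$ and using \eqref{gys}, we find $\gamma=1$.

Now $D(1)=T(r)\circ\eta$, and $T(r):\pi_2^*S\to\Delta_*S$ is restriction to
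the diagonal. So the adjoint of $D(1)\circ e$ is
$\Delta^*(\eta\circ e)=s^\vee\otimes\varphi$. By \eqref{adj},
$$\muk{1}{z}=\tr(D(1)\circ e\circ u)
=t\big((s^\vee\otimes\varphi)(\id_F)\big)=t(\varphi s)=1 .$$
Therefore $c=1$ in \eqref{prop}, and the theorem follows.
\end{proof}

\end{document}
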